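\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\cg}{\operatorname{cov.gon}}

\title{The covering gonality of the symmetric products of a curve and of its theta divisor}
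\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complex curve of genus $g$ and gonality $k$. The symmetric products $C_m$ with $m\le g-1$ are expected to have covering gonality $k$. We prove this in the whole range $m\le g-1$, and in particular for the theta divisor of the Jacobian, when $g$ exceeds an explicit polynomial in $k$ and the minimal pencil does not factor through a curve of much smaller genus. The last condition is automatic if $k$ is prime or if the Jacobian is simple. The proof rests on a finiteness theorem for curves of small gonality and large genus in the Jacobian.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One way to measure how far a projective variety $V$ is from being uniruled is to look for the simplest curves that sweep it out. The \emph{covering gonality} $\cg(V)$ is the least gonality of the normalization of an irreducible curve passing through a general point of $V$. This birational invariant has been studied intensively for hypersurfaces and for abelian varieties (see for example \cite{BDELU, Pir, Voi, Mar}), but its exact value is rarely known.

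Consider a smooth complex projective curve $C$ of genus $g\ge 2$ and its $m$-fold symmetric product $C_m$. If $m>g$, the fibres of the Abel-Jacobi morphism $C_m\to\Pic^m(C)$ make $C_m$ uniruled. If $m\le g-1$, then $C_m$ is of general type. Adding a fixed point to the members of a covering family shows that
\begin{equation}\label{E:chain}
\gon(C)=\cg(C_1)\ge \cg(C_2)\ge\dots\ge\cg(C_{g-1}).
\end{equation}
The problem is to decide whether all these numbers are equal. Bastianelli proved that $\cg(C_2)=\gon(C)$ for $g\ge3$ in \cite{Bas}. Bastianelli and Picco obtained the same equality for $m=3,4$, apart from a few cases of low genus, in \cite{BP}. Related invariants of $C_2$, for curves whose genus is large compared to their gonality, are computed in \cite{IMZ}.

These works use the Cayley-Bacharach condition for the canonical system of $C_m$, which loses its strength as $m$ approaches $g-1$. Indeed $C_{g-1}$ is birational to the theta divisor $\Theta$ of the Jacobian $J$ of $C$, and its canonical map is the Gauss map $\Theta\dashrightarrow\PP^{g-1}$, whose degree is exponential in $g$. On the other hand, by \eqref{E:chain}, the case of $\Theta$ implies all the others. We are not aware of a published computation of $\cg(\Theta)$ for any curve of gonality at least $4$.

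Our purpose is to treat this extreme case when the genus is large. Recall that a finite map of smooth curves is \emph{primitive} if it is not a composition of two maps of degree greater than one.

\begin{theoremalpha}\label{T:A}
Let $C$ be a curve of genus $g$ with a primitive map $\pi\colon C\to\PP^1$ of degree $k$. If $g\ge 10^9k^{23}$, then
$$\cg(C_m)=\cg(\Theta)=\gon(C)=k\qquad\text{for every } 1\le m\le g-1.$$
In particular, this holds for every curve of gonality $k$ and genus $g\ge10^9k^{23}$ such that either $k$ is prime or $J$ is simple.
\end{theoremalpha}

No generality assumption is made on $C$. To deal with pencils that are not primitive we need one more invariant. Given $\pi\colon C\to\PP^1$, let $\gamma=\gamma(\pi)$ be the least genus of a curve $C'$ appearing in a factorization $C\to C'\to\PP^1$ of $\pi$ with $\deg(C'\to\PP^1)>1$. The case $C'=C$ is allowed, so that $\gamma\le g$, with equality if $\pi$ is primitive. Theorem \ref{T:A} is then a special case of the following result.

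\begin{theoremalpha}\label{T:B}
Let $\pi\colon C\to\PP^1$ be a map of degree $k$, and let $1\le m\le g-1$.
\begin{enumerate}[(1)]
\item\label{T:B1} If $\gamma\ge 2\cdot10^4k^{11}$, then $\gon(C)=k$ and $k/2\le\cg(C_m)\le k$.
\item\label{T:B2} If $\gamma^4\ge10^9k^{23}g^3$, then $\cg(C_m)=\gon(C)=k$.
\end{enumerate}
\end{theoremalpha}

For instance, the curves $y^k=F(x)$, with $F$ squarefree of degree divisible by $k$, have $\gamma\ge g/(k-1)$. Part \eqref{T:B2} applies to all of them as soon as $g\ge10^9k^{27}$.

We deduce Theorem \ref{T:B} from a statement about arbitrary curves in $J$. Denote by $\theta$ the class of the principal polarization. A general member $E$ of a covering family of $\Theta$ satisfies $2g(E)-2\ge\theta\cdot E$, and it turns out that very few curves of gonality less than $k$ have such a large genus.

\begin{theoremalpha}\label{T:C}
Let $\pi\colon C\to\PP^1$ be a map of degree $k$. Consider the irreducible curves in $J$ whose normalization $E$ has a map to $\PP^1$ of some degree $d<k$ with
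\begin{equation}\label{E:large}
2g(E)-2+2d\ge\theta\cdot E.
\end{equation}
\begin{enumerate}[(1)]
\item\label{T:C1} If $\gamma\ge2\cdot10^4k^{11}$, then $d\ge k/2$ for each of them.
\item\label{T:C2} If $\gamma^4\ge10^9k^{23}g^3$, then there are finitely many of them up to translation.
\end{enumerate}
\end{theoremalpha}

Let us outline the proof. We subtract from each other the points in a fibre of $E\to\PP^1$. This produces curves in $J$ which pass through the origin once for each ramification point, hence very often by \eqref{E:large}. Riemann's singularity theorem forces such curves to lie in the Abel-Jacobi image of a small symmetric product. They are then described by integral vectors $\lambda$ indexed by points in fibres of $\pi$. Up to a small error, the $\theta$-degree is a sum of local terms, and a ramification point contributes at least $|\lambda|^2/4$ to it. Thus \eqref{E:large} forces vectors with $|\lambda|^2\le4$ to occur, and these are controlled by counting edges in a graph. Theorem \ref{T:B} then follows from Schreieder's description of the curve summands of a theta divisor \cite{Sch}.

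Several ingredients have well-known antecedents. The curve $E\times_{\PP^1}E$ was used to compare gonality with local positivity by Lazarsfeld \cite{Laz} and by Hwang and To \cite{HT}. The translations carrying the singular locus of $\Theta$ into $\Theta$ were determined by Welters \cite{Wel}. The fact that distinct points of a curve of large genus tend to be almost orthogonal in the Jacobian goes back to Mumford \cite{Mum}.

We stress that we do not settle the problem for all curves. We obtain nothing if the genus is small compared to the gonality, or if the pencil factors through a curve of small genus. Nor have we tried to optimize the constants. The following cases are among those that remain open.

\begin{question*}
\noindent
\begin{enumerate}
\item Does Theorem \ref{T:A} hold under a bound on $g$ that is linear in $k$?
\item Let $C$ be a double cover, with many branch points, of a fixed curve $C'$ of positive genus. Is the covering gonality of $\Theta$ equal to $2\gon(C')$?
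\end{enumerate}
\end{question*}

\section{Preliminaries}

\subsection{Notations and conventions}

The base field is $\mathbb C$. Curves are smooth, projective and irreducible, unless they are given as subvarieties of another variety. We fix a curve $C$ of genus $g\ge2$ and a map $\pi\colon C\to\PP^1$ of degree $k$, and we put $A=\pi^*\mathcal O(1)$ and $\gamma=\gamma(\pi)$. We always assume that $\gamma\ge1$. We write $\widetilde C\to\PP^1$ for the Galois closure of $\pi$.

The group law of $\Pic(C)$ is written additively. We set $J=\Pic^0(C)$, we let $\Theta\subset\Pic^{g-1}(C)$ be the locus of effective classes, and we denote by $\theta$ the numerical class of its translates in any component of $\Pic(C)$. All sums over pairs $u\ne v$ are taken over \emph{ordered} pairs.

\subsection{Covering families and the theta divisor}

The next statement is standard.

\begin{lemma}\label{L:cover}
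Let $d=\cg(C_{g-1})$. A dense subset of $\Theta$ is covered by irreducible curves whose normalization $E$ has gonality $d$ and satisfies $2g(E)-2\ge\theta\cdot E$.
\end{lemma}
\begin{proof}
By \cite[\S1]{BDELU}, there are a smooth proper family of curves $Z\to B$ over a smooth variety and a dominant generically finite morphism $Z\to C_{g-1}$, such that a general fibre $E$ has gonality $d$ and maps birationally onto its image. As $C_{g-1}\to\Theta$ is birational, $E$ also maps birationally onto its image in $\Theta$.

The canonical class of $C_m$ is $\theta+(g-m-1)x$, where $x$ is the class of $C_{m-1}$ \cite[Chap. VII, \S5]{ACGH}. Hence $K_Z$ is the sum of the pull-back of $\theta$ and of the ramification divisor. The latter does not contain the general fibre $E$, and $K_Z|_E=K_E$.
\end{proof}

We will use two properties of $\Theta$.

\begin{fact}\label{F:theta}
\noindent
\begin{enumerate}[(i)]
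\item\label{F:theta1} \emph{(Riemann, see \cite[Chap. VI, \S1]{ACGH})} The multiplicity of $\Theta$ at $L$ is $h^0(L)$.
\item\label{F:theta2} \emph{(Schreieder, \cite[Thm. 1]{Sch})} Suppose that the theta divisor of an indecomposable principally polarized abelian variety of dimension $g\ge2$ is a sum $Y+V$ of an irreducible curve $Y$ and an irreducible subvariety $V$ of dimension $g-2$. Then $Y$ is smooth, and the principally polarized abelian variety is the Jacobian of $Y$.
\end{enumerate}
\end{fact}

\subsection{Divisors of small degree}

The invariant $\gamma$ controls the linear series of small degree on $C$.

\begin{lemma}\label{L:CS}
Let $D$ and $D'$ be linearly equivalent effective divisors on $C$ of degree $n\le\gamma/k$. Then $D-D'$ is the pull-back under $\pi$ of a divisor on $\PP^1$. In particular, $\gon(C)=k$ if $\gamma\ge k^2$.
\end{lemma}
\begin{proof}
Let $h$ be a rational function with divisor $D-D'$. If $h$ does not factor through $\pi$, then $\pi$ and $h$ generate the function field of an intermediate curve $C'$ with $\deg(C'\to\PP^1)>1$. This curve is birational to a curve in $\PP^1\times\PP^1$ of bidegree at most $(k,n)$. Hence $\gamma\le(k-1)(n-1)<\gamma$, which is absurd.
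\end{proof}

\subsection{Vertex-transitive graphs}

We also need a theorem of Mader \cite{Mad}, see also \cite[Lemma 3.3.3]{GR}.

\begin{fact}\label{F:Mader}
A finite simple connected vertex-transitive graph of valency $v$ cannot be disconnected by removing fewer than $v$ edges.
\end{fact}

\section{The $\theta$-degree}\label{S:degree}

In this section $X$ is an arbitrary curve. We estimate the $\theta$-degree of the maps $X\to J$ that are sums of points of $C$, and we show that a map with many zeros is of this kind.

\subsection{Sums of points}

For a morphism $y\colon X\to\Pic(C)$ set $\|y\|^2=\deg y^*\theta$. By the theorem of the cube, this is a positive semidefinite quadratic form on the group of such morphisms, and it vanishes exactly on the constant ones. We extend it to real linear combinations, and we write $\langle\ ,\ \rangle$ for the associated bilinear form.

A morphism $p\colon X\to C$ will be regarded as a morphism to $\Pic^1(C)$. For $p\ne q$, let $c_e(p,q)$ be the multiplicity at $e\in X$ of the divisor $(p,q)^*\Delta$, where $\Delta\subset C\times C$ is the diagonal, and let $c(p,q)=\sum_ec_e(p,q)$. The pull-back of $\theta$ under the difference map $C\times C\to J$ is $\Delta$ plus $g-1$ times the sum of the two fibre classes. Therefore
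\begin{equation}\label{E:Mumford}
\|p\|^2=g\deg p,\qquad 2\langle p,q\rangle=\deg p+\deg q-c(p,q).
\end{equation}

\begin{defi}
For a non-constant morphism $t\colon X\to\PP^1$, let $F_t$ be the set of morphisms $p\colon X\to C$ with $\pi\circ p=t$. We say that $t$ is \emph{split} if $F_t$ has $k$ elements. In this case we put
$$w_t=\frac{2\gamma\deg t}{k^2}.$$
\end{defi}

If $t$ is split, then each $p\in F_t$ has degree $(\deg t)/k$, and $\sum_{p\in F_t}p$ is the constant map with value $A$. Pairing this constant with $p\in F_t$ and using \eqref{E:Mumford}, we get the first of the formulas
\begin{equation}\label{E:sums}
\sum_{q\in F_t\setminus\{p\}}c(p,q)=(2g-2+2k)\deg p,\qquad \sum_{q\in F_{t'}}c(p,q)=\deg t+\deg t'.
\end{equation}
In the second one, which is obtained in the same way, $t'\ne t$ is another split map.

\begin{lemma}\label{L:connected}
Let $t$ be split. The graph on $F_t$ whose edges are the pairs with $c(p,q)\ge w_t$ is connected.
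\end{lemma}
\begin{proof}
Since $t$ is split, it lifts to a map $\tilde t\colon X\to\widetilde C$, and $F_t$ consists of the compositions of $\tilde t$ with the $k$ maps $\widetilde C\to C$ over $\PP^1$. Thus the Galois group of $\widetilde C\to\PP^1$ acts transitively on $F_t$ and preserves the numbers $c(p,q)$. The connected components of the graph form a system of blocks for this action. They correspond to a factorization $C\xrightarrow{\rho}C'\to\PP^1$, in such a way that $p$ and $q$ lie in the same component if and only if $\rho\circ p=\rho\circ q$.

Suppose that the number $k'$ of components is greater than one. Fix $p\in F_t$ and let $\bar q\ne\rho\circ p$ be a lift of $t$ to $C'$. The inverse image in $X\times C$ of the graph of $\bar q$ is the sum of the graphs of the maps $q$ with $\rho\circ q=\bar q$. Hence $c(\rho\circ p,\bar q)$ is the sum of the corresponding $c(p,q)$. By the first formula of \eqref{E:sums}, applied to $C'$, the sum of the $c(p,q)$ over the $q$ outside the component of $p$ is
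$$(2g(C')-2+2k')\frac{\deg t}{k'}\ge\frac{2\gamma\deg t}{k}=kw_t.$$
This sum has fewer than $k$ terms, so one of them is at least $w_t$, a contradiction.
\end{proof}

Now let $\cT$ be a finite set of split maps and let $\cS=\bigsqcup_{t\in\cT}F_t$. For $\lambda\in\R^{\cS}$ we write $\lambda_p$ for its entries, $\lambda_t\in\R^{F_t}$ for its components and $|\cdot|$ for the Euclidean norm. Set
$$\Lambda=\Big\{\lambda\in\Z^{\cS}:\ \sum_{p\in F_t}\lambda_p=0\text{ for every }t\in\cT\Big\},\qquad [\lambda]=\sum_{p\in\cS}\lambda_p\,p,$$
so that $[\lambda]$ is a morphism $X\to J$ when $\lambda\in\Lambda$. We also define
$$N(\lambda)=\sum_{t\in\cT}|\lambda_t|,\qquad \cE(\lambda)=\frac14\sum_{t\in\cT}\ \sum_{p\ne q\in F_t}c(p,q)(\lambda_p-\lambda_q)^2.$$

\begin{prop}\label{P:energy}
Let $0\ne\lambda\in\Lambda\otimes\R$, and let $\delta$ be the largest degree of a map $t\in\cT$ with $\lambda_t\ne0$.
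\begin{enumerate}[(i)]
\item\label{P:energy1} We have $\|[\lambda]\|^2\ge\cE(\lambda)-\delta N(\lambda)^2$.
\item\label{P:energy2} If the entries of each $\lambda_t$ differ by integers, then $\|[\lambda]\|^2\ge\delta\big(\gamma/k^2-N(\lambda)^2\big)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since the entries of $\lambda$ add up to zero, \eqref{E:Mumford} gives
$$\|[\lambda]\|^2=(g-1)\sum_p\lambda_p^2\deg p-\frac12\sum_{p\ne q}c(p,q)\lambda_p\lambda_q.$$
Expanding $\cE(\lambda)$ by means of the first formula of \eqref{E:sums}, we can rewrite this as
$$\|[\lambda]\|^2=\cE(\lambda)-\sum_t|\lambda_t|^2\deg t-\frac12\sum_{t\ne t'}\ \sum_{p\in F_t,\,q\in F_{t'}}c(p,q)\lambda_p\lambda_q.$$
By the Cauchy-Schwarz inequality and the second formula of \eqref{E:sums}, the innermost sum has absolute value at most $(\deg t+\deg t')|\lambda_t||\lambda_{t'}|\le2\delta|\lambda_t||\lambda_{t'}|$. This proves \eqref{P:energy1}.

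For \eqref{P:energy2}, take $t$ of degree $\delta$ with $\lambda_t\ne0$. The entries of $\lambda_t$ are not all equal, so Lemma \ref{L:connected} provides $p,q\in F_t$ with $c(p,q)\ge w_t$ and $|\lambda_p-\lambda_q|\ge1$. Thus $\cE(\lambda)\ge w_t/2=\gamma\delta/k^2$.
\end{proof}

\subsection{Maps with many zeros}

For a non-constant morphism $y\colon X\to J$, let $z(y)$ be the degree of the scheme $y^{-1}(0)$.

\begin{prop}\label{P:zeros}
Let $y\colon X\to J$ be non-constant.
\begin{enumerate}[(i)]
\item\label{P:zeros1} We have $z(y)\le\|y\|^2$.
\item\label{P:zeros2} Let $T$ be a positive integer with $Tk^2\le\gamma$, and assume that $\|y\|^2\le Tz(y)$. Let $n$ be the least integer such that $y(e)+nA$ is effective for every $e\in X$. Then $n\le T$, and there is a unique morphism $D\colon X\to C_{nk}$ with $D(e)\in|y(e)+nA|$ for all $e$. For general $e$, the divisor $D(e)$ contains no fibre of $\pi$.
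\end{enumerate}
\end{prop}
\begin{proof}
If $L\in\Theta$ and the image of $y+L$ is not contained in $\Theta$, then Fact \ref{F:theta}\eqref{F:theta1} gives
\begin{equation}\label{E:mult}
\|y\|^2=\deg(y+L)^*\Theta\ge h^0(L)\,z(y).
\end{equation}
Such an $L$ exists, because no non-zero translation preserves $\Theta$. This proves \eqref{P:zeros1}.

Under the assumptions of \eqref{P:zeros2} we have $Tk\le g-1$. Take $L=TA+B$, where $B$ is any effective divisor of degree $g-1-Tk$. As $h^0(L)\ge T+1$, inequality \eqref{E:mult} fails. So $y(e)+TA+B$ is effective for all $e$ and all $B$. On the other hand, a line bundle without sections and of degree less than $g-1$ acquires no section when a general point is added to it. We conclude that $y(e)+TA$ is effective for all $e$, that is $n\le T$.

By the minimality of $n$, for general $e$ no member of $|y(e)+nA|$ contains a fibre of $\pi$. By Lemma \ref{L:CS}, this linear system then consists of a single divisor. We obtain a rational map $X\dashrightarrow C_{nk}$, which extends to the required morphism.
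\end{proof}

\section{Curves of small gonality in the Jacobian}\label{S:curves}

This section is devoted to the proof of Theorem \ref{T:C}. We fix a morphism $\xi\colon E\to J$, birational onto its image, and a map $f\colon E\to\PP^1$ of degree $d<k$ satisfying \eqref{E:large}. We also fix an integer $T$, to be chosen later, such that
\begin{equation}\label{E:T}
T\ge13k\qquad\text{and}\qquad\gamma\ge6k^8T^3.
\end{equation}

\subsection{The sheets of $f$}

Let $X\to\PP^1$ be a Galois cover, with group $G$, that factors through $f$. The group $G$ acts on morphisms $u$ with source $X$ by $\tau u=u\circ\tau^{-1}$. The stabilizer $I_e\subseteq G$ of a point $e\in X$ is cyclic, say of order $n_e$.

\begin{defi}
For two distinct elements $u,v$ of a $G$-set, we put $r_e(u,v)=n_e/\ell$ if $u$ and $v$ lie in a common $I_e$-orbit of length $\ell$, and $r_e(u,v)=0$ otherwise.
\end{defi}

If $u$ and $v$ are morphisms with source $X$, then they agree at $e$ to order at least $r_e(u,v)$. Indeed, if $r_e(u,v)>0$, they take the same value at $e$, and they both factor through the quotient of $X$ by the subgroup of $I_e$ of order $r_e(u,v)$.

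Let $\Omega$ be the set of the $d$ maps $X\to E$ over $\PP^1$. It is a transitive $G$-set. For $a\ne b$ in $\Omega$ we put
$$x_a=\xi\circ a,\qquad R(a,b)=\sum_{e\in X}r_e(a,b),\qquad P=\sum_{a\ne b}R(a,b).$$
The lengths of the $I_e$-orbits in $\Omega$ are the ramification indices of $f$ over the image of $e$. Hence $P=|G|(2g(E)-2+2d)$ by the Riemann-Hurwitz formula, and \eqref{E:large} becomes
\begin{equation}\label{E:PQ}
0<\sum_{a\in\Omega}\|x_a\|^2=|G|\,\theta\cdot E\le P.
\end{equation}

\begin{defi}
A pair $a\ne b$ is \emph{tight} if $R(a,b)>0$ and $\|x_a-x_b\|^2\le TR(a,b)$.
\end{defi}

Since $\sum_{a\ne b}\|x_a-x_b\|^2\le2d\sum_a\|x_a\|^2$, we have
\begin{equation}\label{E:nontight}
\sum_{(a,b)\text{ not tight}}R(a,b)\le\frac{2kP}{T}.
\end{equation}

Let $(a,b)$ be tight. The map $x_a-x_b$ has a zero, but it is not identically zero because $\xi$ is birational. So it is non-constant, and $z(x_a-x_b)\ge R(a,b)$. Proposition \ref{P:zeros}\eqref{P:zeros2} attaches to it a family of divisors $D_{ab}$ of degree at most $Tk$. By uniqueness, $\tau D_{ab}=D_{\tau a,\tau b}$ for $\tau\in G$.

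Replacing $X$ by a larger Galois cover multiplies all the numbers $R(a,b)$ and $\|x_a-x_b\|^2$ by the same factor. We may therefore assume that every $D_{ab}$ is a sum of morphisms $p\colon X\to C$, and that $\pi\circ p$ is split whenever such a $p$ is non-constant. Let $\cT^+$ be the set of all the resulting maps $\pi\circ p$, and let $\cT\subseteq\cT^+$ consist of the non-constant ones. Both sets are $G$-stable, and $|\cT^+|\le k^3T$. By \eqref{E:nontight} tight pairs exist, so $\cT$ is not empty.

From now on we use the notation of Section \ref{S:degree} for this set $\cT$, and $\delta$ denotes the largest degree of an element of $\cT$.

\begin{lemma}\label{L:delta}
We have $\delta\le4k^2P/\gamma$.
\end{lemma}
\begin{proof}
Choose $t\in\cT$ of degree $\delta$ and a tight pair such that $D_{ab}$ involves an element of $F_t$. Let $\lambda$ be the orthogonal projection to $\Lambda\otimes\R$ of the vector of multiplicities of the elements of $\cS$ in $D_{ab}$. Then $N(\lambda)\le Tk$, and $\lambda_t\ne0$ because $D_{ab}$ does not involve all of $F_t$. Moreover $[\lambda]$ and $x_a-x_b$ differ by a combination of constant maps. By \eqref{E:PQ}, Proposition \ref{P:energy}\eqref{P:energy2} and \eqref{E:T}, we get
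$$2P\ge\|x_a-x_b\|^2\ge\delta\Big(\frac{\gamma}{k^2}-T^2k^2\Big)\ge\frac{\delta\gamma}{2k^2}.\qedhere$$
\end{proof}

\subsection{Regular ramification}

Next we discard the points at which two elements of $\cT^+$ meet.

\begin{defi}
A point $e\in X$ is \emph{good} if the values $t(e)$, for $t\in\cT^+$, are pairwise distinct. A triple $(e,a,b)$ with $r_e(a,b)>0$ is \emph{regular} if $e$ is good and $(a,b)$ is tight. A pair $(a,b)$ is \emph{regular} if it occurs in a regular triple. We denote by $P_0$ the sum of $r_e(a,b)$ over the triples that are not regular.
\end{defi}

Observe that, if $e$ is good, then $I_e$ fixes every $t\in\cT$, hence it preserves every $F_t$.

\begin{lemma}\label{L:P0}
We have $P_0\le2kP/T+2k^7T^2\delta$.
\end{lemma}
\begin{proof}
The divisor $\sum_{t\ne t'\in\cT^+}(t,t')^*\Delta_{\PP^1}$ has degree at most $2\delta k^6T^2$, and its support is the set of points that are not good. It is the pull-back of the discriminant under a $G$-invariant map from $X$ to a symmetric product of $\PP^1$. So its multiplicity at $e$ is divisible by $n_e$, and the sum of the $n_e$ over its support is at most $2\delta k^6T^2$. As $\sum_{a\ne b}r_e(a,b)\le dn_e$, the claim follows from \eqref{E:nontight}.
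\end{proof}

The regular pairs are the edges of a $G$-invariant graph on $\Omega$, whose connected components will be called \emph{classes}.

\begin{lemma}\label{L:lambda}
If $a$ and $b$ are in the same class, there is a unique $\lambda_{ab}\in\Lambda$ with $[\lambda_{ab}]=x_a-x_b$ and $N(\lambda_{ab})\le k^2T$. These vectors satisfy $\lambda_{ab}+\lambda_{bc}=\lambda_{ac}$ and $\tau\lambda_{ab}=\lambda_{\tau a,\tau b}$.
\end{lemma}
\begin{proof}
Let $(e,a,b)$ be a regular triple and let $nk$ be the degree of $D_{ab}$. Write $D_{ab}=\sum_{t\in\cT^+}D_t$, where $D_t$ collects the summands lying over $t$. Since $x_a(e)=x_b(e)$, the divisor $D_{ab}(e)$ belongs to $|nA|$, so it is a sum of fibres of $\pi$ by Lemma \ref{L:CS}. As $e$ is good, it follows that $D_t(e)=m_t\,\pi^*t(e)$ for integers $m_t$ with sum $n$.

If $t$ is constant, then $D_t$ is a constant divisor in $|m_tA|$. If $t\in\cT$, then $D_t-m_t\sum_{p\in F_t}p$ is an integral vector with sum zero and with Euclidean norm at most $\deg D_t$. These vectors are the components of an element $\lambda\in\Lambda$ with $[\lambda]=x_a-x_b$ and $N(\lambda)\le Tk$. Summing along a path proves the existence of $\lambda_{ab}$ in general.

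By Proposition \ref{P:energy}\eqref{P:energy2} and \eqref{E:T}, a non-zero $\lambda\in\Lambda$ with $N(\lambda)\le3k^2T$ has $[\lambda]\ne0$. This gives the uniqueness and the two identities.
\end{proof}

For $a$ in a class $K$, set
$$\mu_a=\frac1{|K|}\sum_{b\in K}\lambda_{ab}\in\Lambda\otimes\R,$$
and denote the entries of this vector by $\mu_{a,p}$. Then $\mu_{\tau a,\tau p}=\mu_{a,p}$ and $N(\mu_a)\le k^2T$, while $\mu_a-\mu_b=\lambda_{ab}$ for $a,b\in K$. Since $[\mu_a]$ is the difference between $x_a$ and the mean of the $x_b$ with $b\in K$, we deduce from \eqref{E:PQ} that
\begin{equation}\label{E:Bessel}
\sum_{a\in\Omega}\|[\mu_a]\|^2\le\sum_{a\in\Omega}\|x_a\|^2\le P.
\end{equation}

\subsection{Short vectors}

For a regular pair, $|\lambda_{ab}|^2$ is a positive even integer. For $\nu\in\{2,4\}$, let $\cG_\nu$ be the graph on $\Omega$ whose edges are the regular pairs with $|\lambda_{ab}|^2=\nu$. For such a pair, $\lambda_{ab}$ has exactly $\nu$ non-zero entries, all equal to $\pm1$. Given a connected component $K$ of $\cG_\nu$, let $S_K\subseteq\cS$ be the union of the supports of the $\lambda_{ab}$ over the edges of $K$.

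\begin{lemma}\label{L:cut}
\noindent
\begin{enumerate}[(i)]
\item\label{L:cut1} For each component $K$ of $\cG_\nu$ we have $|S_K|\le\nu|K|/2$.
\item\label{L:cut2} The graph $\cG_2$ has no edges.
\item\label{L:cut3} If $\cG_4$ has an edge, then $k\le2d$, and the union of the sets $S_K$ over its components is a single fibre $F_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\cG_\nu$ has an edge. Each component $K$ is vertex-transitive, say of valency $v>0$, so it has $v|K|/2$ edges. Let $p\in S_K$. The function $a\mapsto\mu_{a,p}$ is not constant on $K$. Hence $K$ is disconnected by removing the edges $(a,b)$ such that $p$ lies in the support of $\lambda_{ab}$. By Fact \ref{F:Mader} there are at least $v$ such edges. Summing over $p$ gives $v|S_K|\le\nu v|K|/2$, which is \eqref{L:cut1}.

The union $S$ of the sets $S_K$ is non-empty and $G$-stable, and $|S|\le\nu d/2<2k$. The map $e\mapsto\sum_{p\in S}p(e)$ factors through $X/G=\PP^1$, so its values are linearly equivalent divisors. Two general ones have disjoint supports, because the maps $p$ are non-constant. By Lemma \ref{L:CS} they are sums of fibres of $\pi$. Therefore $S$ is a union of sets $F_t$, and $k\le|S|\le\nu d/2$. Since $d<k$, this proves \eqref{L:cut2} and \eqref{L:cut3}.
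\end{proof}

\subsection{The main inequality}

Let $P_4$ (resp. $P_6$) be the sum of $r_e(a,b)$ over the regular triples with $|\lambda_{ab}|^2=4$ (resp. $|\lambda_{ab}|^2\ge6$). By Lemma \ref{L:cut}\eqref{L:cut2},
$$P=P_0+P_4+P_6.$$
For distinct $p,q\in F_t$, set
$$c'(p,q)=\sum_{e\text{ good}}r_e(p,q)\le c(p,q),$$
and define the non-negative number
$$W=\frac14\sum_{a\in\Omega}\ \sum_{t\in\cT}\ \sum_{p\ne q\in F_t}\big(c(p,q)-c'(p,q)\big)(\mu_{a,p}-\mu_{a,q})^2.$$

\begin{prop}\label{P:main}
Let $\eta=4kP/T$. Then
$$P_0\le\eta,\qquad P_6\le2\eta,\qquad W\le\eta,\qquad P_4\ge P-3\eta.$$
\end{prop}

In other words, for large $T$ almost all the ramification of $f$ is accounted for by the graph $\cG_4$.

\begin{proof}
Fix $e\in X$. Since $\mu_{\tau a,\tau p}=\mu_{a,p}$, averaging $\mu_{a,p}$ over the $I_e$-orbit of $a$ or over the $I_e$-orbit of $p$ gives the same number $\bar\mu_{a,p}$. For any $\ell$ real numbers $u_i$ with mean $\bar u$ one has $\sum_{i\ne j}(u_i-u_j)^2=2\ell\sum_i(u_i-\bar u)^2$. Applying this to the orbits in $\cS$ and to those in $\Omega$, we find
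\begin{equation}\label{E:swap}
\sum_{a}\sum_{p\ne q}r_e(p,q)(\mu_{a,p}-\mu_{a,q})^2=2n_e\sum_{a,p}(\mu_{a,p}-\bar\mu_{a,p})^2=\sum_{a\ne b}r_e(a,b)|\mu_a-\mu_b|^2.
\end{equation}
If $e$ is good, only pairs $p,q$ in a common $F_t$ contribute to the left-hand side. Summing \eqref{E:swap} over the good points, and keeping only the regular triples on the right, we obtain
$$\sum_a\cE(\mu_a)\ge W+P_4+\frac32P_6.$$
On the other hand, Proposition \ref{P:energy}\eqref{P:energy1} and \eqref{E:Bessel} give
$$\sum_a\cE(\mu_a)\le P+k^5T^2\delta=P_0+P_4+P_6+k^5T^2\delta.$$
We compare the two inequalities and use Lemma \ref{L:P0}, Lemma \ref{L:delta} and \eqref{E:T}:
$$W+\frac12P_6\le P_0+k^5T^2\delta\le\frac{2kP}{T}+3k^7T^2\delta\le\frac{2kP}{T}+\frac{12k^9T^2P}{\gamma}\le\eta.$$
All four assertions follow.
\end{proof}

\begin{prop}\label{P:connected}
If $T\ge500k^5g/\gamma$, then the graph $\cG_4$ is connected.
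\end{prop}
\begin{proof}
By Proposition \ref{P:main} we have $P_4\ge P/2$. So $\cG_4$ has an edge, and we let $F_t$ be the fibre given by Lemma \ref{L:cut}\eqref{L:cut3}. For an edge $(a,b)$, the map $x_a-x_b$ is a signed sum of four elements of $F_t$. Proposition \ref{P:zeros}\eqref{P:zeros1} and the triangle inequality yield $R(a,b)\le\|x_a-x_b\|^2\le16g(\deg t)/k$. Hence
\begin{equation}\label{E:Pw}
P\le2P_4\le32kg\deg t=16k^3\frac{g}{\gamma}\,w_t.
\end{equation}

Let $K$ be a component of $\cG_4$. We claim that $S_K=F_t$. If not, Lemma \ref{L:connected} provides $p\in S_K$ and $q\in F_t\setminus S_K$ with $c(p,q)\ge w_t$. Choose an edge $(a,b)$ of $K$ such that $p$ lies in the support of $\lambda_{ab}=\mu_a-\mu_b$. This vector has entry $\pm1$ at $p$ and entry $0$ at $q$. After exchanging $a$ and $b$ if necessary, we thus have $|\mu_{a,p}-\mu_{a,q}|\ge1/2$. By the definition of $W$,
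$$c(p,q)-c'(p,q)\le8W\le8\eta.$$

Now let $e$ be a good point with $r_e(p,q)>0$, and pick $\tau\in I_e$ with $\tau p=q$. Then $\tau S_K\ne S_K$, so $\tau a\notin K$. Hence $(a,\tau a)$ is not an edge of $\cG_4$, and the triple $(e,a,\tau a)$ is counted either in $P_0$ or in $P_6$. Moreover $r_e(p,q)\le n_e\le d\,r_e(a,\tau a)$. Summing over $e$ we get
$$c'(p,q)\le d(P_0+P_6)\le3k\eta.$$

It follows that $w_t\le(8+3k)\eta\le7k\eta$. Substituting this in \eqref{E:Pw} gives
$$P\le\frac{448k^5g}{\gamma T}\,P<P,$$
a contradiction which proves the claim.

By the claim and Lemma \ref{L:cut}\eqref{L:cut1}, every component of $\cG_4$ has at least $k/2$ vertices. Since $|\Omega|=d<k$, there is only one component.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{T:C}]
For \eqref{T:C1}, take $T=13k$. Then \eqref{E:T} holds, because $6\cdot13^3<2\cdot10^4$. Proposition \ref{P:main} gives $P_4\ge P/13>0$. So $\cG_4$ has an edge, and $k\le2d$ by Lemma \ref{L:cut}\eqref{L:cut3}.

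For \eqref{T:C2}, take $T=\lceil500k^5g/\gamma\rceil\le501k^5g/\gamma$. Then \eqref{E:T} holds, because $6\cdot501^3<10^9$. By Proposition \ref{P:connected} and Lemma \ref{L:cut}\eqref{L:cut3}, the vectors $\lambda_{ab}$ are defined for all $a,b\in\Omega$, they are supported in a single fibre $F_t$, and $|\lambda_{ab}|\le2d$. Fix $a\in\Omega$ and set $\lambda=\sum_b\lambda_{ab}$, so that $|\lambda|\le2k^2$ and
$$d\,x_a=[\lambda]+\sum_{b\in\Omega}x_b.$$
The last sum is constant, since it factors through $X/G=\PP^1$.

Let $\sigma_1,\dots,\sigma_k\colon\widetilde C\to C$ be the maps over $\PP^1$, and lift $t$ to $\tilde t\colon X\to\widetilde C$. Then $[\lambda]=\varphi\circ\tilde t$, where $\varphi\colon\widetilde C\to J$ is a combination of the $\sigma_i$ with integer coefficients of absolute value at most $2k^2$. Thus $\xi(E)$ is a translate of an irreducible component of the inverse image of $\varphi(\widetilde C)$ under multiplication by $d$. There are only finitely many possibilities for $\varphi$ and $d$, and the proof is complete.
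\end{proof}

\begin{remark}\label{R:etale}
The threshold $k/2$ has a geometric origin. Let $\rho\colon C\to C'$ be an \'etale double cover, and suppose that $\pi$ is the pull-back of a pencil of degree $d=k/2$ on $C'$. The map $p\mapsto\rho^*(p-p_0)$ sends $C'$ birationally onto a curve in $J$ of $\theta$-degree $2g(C')$, so \eqref{E:large} holds. The differences of its sheets are signed sums of four points in a fibre of $\pi$.
\end{remark}

\section{The covering gonality}\label{S:covering}

It remains to apply Theorem \ref{T:C} to the curves that sweep out $\Theta$.

\begin{proof}[Proof of Theorem \ref{T:B}]
Since $\gamma\le g$, either hypothesis implies $\gamma\ge k^2$, so $\gon(C)=k$ by Lemma \ref{L:CS}. In view of \eqref{E:chain}, it is enough to bound $d=\cg(C_{g-1})$ from below, and we may suppose that $d<k$. After a translation, the curves of Lemma \ref{L:cover} satisfy the assumptions of Theorem \ref{T:C}. Part \eqref{T:B1} follows at once from Theorem \ref{T:C}\eqref{T:C1}.

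In case \eqref{T:B2}, Theorem \ref{T:C}\eqref{T:C2} provides irreducible curves $Y_1,\dots,Y_s\subset J$, whose normalizations have gonality less than $k$, such that each curve of Lemma \ref{L:cover} is a translate of some $Y_i$. Consider the closed sets
$$V_i=\{L\in\Pic^{g-1}(C):\ Y_i+L\subseteq\Theta\}.$$
The union of the sets $Y_i+V_i$ is closed and dense in the irreducible variety $\Theta$. So $\Theta=Y+V$, where $Y$ is one of the $Y_i$ and $V$ is an irreducible component of the corresponding $V_i$.

If $V$ had dimension $g-1$, then $\Theta=y+V$ for every $y\in Y$, and $\Theta$ would be invariant under a non-zero translation. Hence $\dim V=g-2$. By Fact \ref{F:theta}\eqref{F:theta2} and Torelli's theorem, $Y$ is isomorphic to $C$. This is impossible, since $\gon(Y)<k=\gon(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
If $\pi$ is primitive then $\gamma=g$, and Theorem \ref{T:B}\eqref{T:B2} applies. For the last assertion, let $\pi$ be a map of degree $k=\gon(C)$. It is certainly primitive if $k$ is prime. In general, suppose that it is a composition $C\to C'\to\PP^1$ of two maps of degree greater than one. Then $g(C')>0$ by the minimality of $k$, and $g(C')<g$, so $J$ is not simple.
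\end{proof}

\end{document}
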